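# Design-Based Calibration of Arbitrary Small Area Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit level spatial models give short intervals for small area means, but these intervals can undercover when the model is wrong or sampling is informative. We show that design-based coverage, averaged over areas, can be restored at vanishing cost as the number of areas $A$ grows, even if the expected number of sampled clusters per area stays bounded. Our two-stage procedure takes intervals from arbitrary models and, using only final weights and area population sizes, returns intervals with at least nominal average coverage for every finite population. When stratum sample sizes are Poisson, their expected length exceeds that of the full-sample credible intervals of a correct model, whatever its dependence structure, by at most $(\log A)^{-1+o(1)}$. This rate is optimal. With fixed sample sizes the cost still vanishes if strata are large and the model is fitted after withholding a vanishing fraction of clusters. Neither condition can be dropped. The same construction estimates the realized error of any small area estimator at the minimax rate.

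## 1 INTRODUCTION

Household surveys are used to publish estimates for hundreds of districts, most of which contain only a few sampled clusters. Design-based intervals for such areas need no model, but they are wide, and they say nothing about unsampled areas. Model-based intervals borrow strength through covariates and spatial random effects. They are much shorter, but only as reliable as the model (Pfeffermann, 2013; Rao and Molina, 2015).

Gao and Wakefield (2022) seek the advantages of both by smoothing a model-assisted estimator with a spatial area level model. They keep random effects out of the unit level stage, partly because final weights need not identify the parameters of a mixed model (Slud, 2020). They leave open how unit level spatial models can be given design-based guarantees. Moreover, their guarantee is design consistency, which describes an area whose sample size tends to infinity. In that limit no smoothing is needed.

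We study the regime in which smoothing is needed: many areas, each with a bounded expected number of sampled clusters. Can the intervals of an arbitrary model be given nominal design-based coverage, on average over areas and for every finite population, without becoming longer when the model is right? We answer this question for stratified multistage designs with replacement at the first stage.

1. The realized error of any small area estimator, under any Lipschitz loss, can be estimated from the survey itself (Theorem 1).
2. The intervals of any model can be calibrated to have valid design-based average coverage, at vanishing cost in length. With Poisson sample sizes, the comparison is with the model fitted to the whole sample (Theorem 2).
3. Both results are governed by $1/\min\{n,\log A/\log\log A\}$, where $n$ is the stratum sample size if that is fixed and $n=\infty$ otherwise. This rate is exact for error estimation, and exact up to logarithmic factors in the rate for interval length (Theorem 3).
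4. With a fixed sample size, however large, the full-sample intervals of some models cannot be calibrated at vanishing cost (Theorem 4).

We assume no normality, no known sampling variances, no ignorability of the design, and no stability of the fitting algorithm. The main device is a hidden holdout. We withhold clusters from so few areas that no algorithm can tell the sample was altered, yet from enough areas to estimate many moments of its errors.

Section 2 describes the motivating problem. Section 3 fixes notation and reviews earlier work. Section 4 presents the procedure and its guarantees, and Section 5 gives the lower bounds. Section 6 discusses implications and limitations. Proofs are in the appendices.

## 2 MOTIVATION

The 2018 Nigeria Demographic and Health Survey collected data in 1389 clusters from 74 strata. The country has 774 Admin-2 areas, so a typical stratum has about nineteen sampled clusters and a typical area fewer than two.

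Gao and Wakefield simulate informative sampling in a population based on this survey and report results for Admin-1 areas. When the covariate driving selection is included, nominal 90% intervals from a spatial binomial model cover 88% of areas on average. Their mean length is 0.078, against 0.095 for the spatial smoothed model-assisted intervals. When that covariate is omitted, the coverage of the binomial intervals falls to 76%, and their length hardly changes.

An analyst would like to use the unit level model in the first case and correct it in the second. A simulation can tell the cases apart because the true area means are known. Our aim is to do so from a single survey.

## 3 EXISTING APPROACHES

### 3.1 Notation

A finite population is divided into strata, each stratum into areas, and each area into clusters. There are $A$ areas, and $\operatorname{ave}_a$ denotes the average over them. Area $a$ has known size $N_a$ and mean $p_a=N_a^{-1}\sum_{i\in U_a}y_i$, where $y_i\in[0,1]$.

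A *draw* $x$ from stratum $h$ selects one cluster and then a subsample of its members. It records their labels, responses, weights and covariates. Draws are independent, and identically distributed within a stratum. Selection probabilities at both stages may depend on the responses in any way, and we regard them as part of the population. We consider two designs.

- **(F)** Stratum $h$ receives exactly $n_h$ draws.
- **(P)** Stratum $h$ receives an independent Poisson number of draws with mean $n_h$.

The sample is denoted $X$. Individual $i$ has final weight $w_i=1/(n_h\pi_i)$, where $\pi_i>0$ is the probability that one draw contains $i$. For a draw $x$ in area $a(x)$, let $z(x)=N_{a(x)}^{-1}\sum_{i\in x}w_iy_i$. For area $a$ in stratum $h$ we have
$$
p_a=n_hE[z(x)\mathbf 1\{a(x)=a\}],
$$
and we define
$$
\lambda_a=n_hP\{a(x)=a\},\qquad V_a=n_hE[z(x)^2\mathbf 1\{a(x)=a\}].
$$
Thus $\lambda_a$ is the expected number of draws in the area, and $V_a$ bounds the design variance of the weighted estimator of $p_a$.

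Our only assumption is that $\lambda_a\le\bar\lambda$ and $V_a\le\bar V$ for fixed constants. We call such populations *admissible*. The second bound holds if the weights in a draw never sum to more than $\bar VN_a$.

Fix $\alpha\in(0,1/2]$. For closed intervals $C=(C_1,\dots,C_A)$ in $[0,1]$, write
$$
\operatorname{cov}(C)=\operatorname{ave}_a\mathbf 1\{p_a\in C_a\},\qquad \operatorname{len}(C)=\operatorname{ave}_a|C_a|.
$$
These are the interval criteria used by Gao and Wakefield. A procedure is *honest* if $E\operatorname{cov}(C)\ge1-\alpha$ for every admissible population. The expectation is over sampling and any auxiliary randomization.

A *model* is any probability distribution $\Pi$ on admissible populations. Intervals $I$ computed from a sample are *credible* for $\Pi$ if the posterior mean of $\operatorname{cov}(I)$ given that sample is almost surely at least $1-\alpha$. Ordinary $1-\alpha$ posterior intervals have this property.

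### 3.2 Area level intervals

Most interval methods treat the direct estimates as Gaussian. The intervals of Morris (1983), Hall and Maiti (2006) and Chatterjee, Lahiri and Li (2008) also rely on a parametric linking model. Burris and Hoff (2020) obtain coverage for each area separately, a requirement that sharply limits the gain from smoothing.

Average coverage goes back to Wahba (1983); see also Cai, Low and Ma (2014). The work closest to our aim is that of Armstrong, Kolesár and Plagborg-Møller (2022). They guarantee asymptotic average coverage for fixed means by bounding a few moments of the shrinkage bias, at the cost of some extra length. Xie (2026) and Kim and Sen (2026) approach oracle intervals when the means are independent draws from an unknown smooth prior. Han and Zhang (2026) treat coordinatewise empirical Bayes intervals under correlated Gaussian noise. Zhang and Tuoto (2026) and Zheng, Zhou and Zhu (2026) develop conformal methods for unobserved parameters.

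To our knowledge, no earlier method attains the length of an arbitrary dependent model while remaining valid under the actual sampling distribution of a few clusters per area.

### 3.3 Unit level models and their validation

Unit level models are usually adapted to informative sampling by weighting the likelihood or modeling the selection (Pfeffermann and Sverchkov, 2007). We instead check the model's output, so its parameters need not be identified.

Dong and Li (2026) develop design-based cross-validation for comparing small area estimators. Luo and Barber (2024) show that the expected risk of a black-box algorithm is hard to assess. Our target is the realized error on the survey at hand.

Coverage presents a further difficulty. It depends on the whole distribution of the errors $\widehat p_a-p_a$, and held-out clusters do not reveal $p_a$. We use the method of moments for populations of parameters (Tian, Kong and Valiant, 2017). The rate $\log\log A/\log A$ is known for estimating a Poisson mixing distribution (Miao et al., 2024). Here we need the joint behavior of the means and of estimates that depend arbitrarily on the same data.

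## 4 DESIGN-BASED CALIBRATION

The first stage sets aside some draws, leaving a training sample $X'$, and uses them to estimate powers of the area means. The second stage fits the candidate models to $X'$ and certifies their coverage.

Fix an integer $k$ with
$$
2\le k\le k_A=\frac{\log A}{40\log\log A}.
$$
All results in this section hold for $A\ge A_0$, where $A_0$ depends only on $\bar\lambda$ and $\bar V$. We write $X^\circ$ for the sample given to the benchmark against which we compete.

### 4.1 Stage One: Withholding Clusters

**Design (P).** Mark each area independently with probability $\rho=A^{-2/3}$, and let $M_a$ indicate a mark. In a marked area, move each draw to a holdout set $W_a$ independently with probability $1/2$. Let $X'$ be the remaining sample, with $K_a'$ draws in area $a$. The candidate models are not told the marks. For $1\le s\le k$, put
$$
\widehat\mu_{as}=\frac{M_a}{\rho}\,2^{K_a'+s}\,s!\;\mathbf 1\{|W_a|=s\}\prod_{x\in W_a}z(x).\tag{1}
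$$
The benchmark receives the full sample: $X^\circ=X$.

Far fewer than $\sqrt A$ areas are marked, which makes the alteration undetectable, as in sparse signal detection (Ingster, 1997). The construction is related to data thinning (Neufeld et al., 2024) and to sample amplification (Axelrod et al., 2020). Formula (1) is a relative of Mecke's (1967) identity.

**Design (F).** Let $r_h=\max\{k,\lceil n_h/(\log A)^6\rceil\}$. Choose $B=1$ or $B=k^5$, and suppose that $Br_h\le n_h$ for all $h$. Order the draws at random, and let $X^{(l)}$ omit the last $lr_h$ draws of each stratum.

Choose $l$ uniformly from $\{1,\dots,B\}$ and set $X'=X^{(l)}$. Let $W_h$ consist of the $r_h$ draws of stratum $h$ that lie in $X^{(l-1)}$ but not in $X^{(l)}$. For $a$ in stratum $h$, put
$$
\widehat\mu_{as}=\binom{r_h}{s}^{-1}\sum_{T\subset W_h,\ |T|=s}\ \prod_{x\in T}n_hz(x)\mathbf 1\{a(x)=a\}.\tag{2}
$$
Here $X^\circ=X'$. The fraction of stratum $h$ withheld is at most $k^6/n_h+1/\log A$.

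Under either design, we estimate the value at $p_a$ of a polynomial $q_a(t)=\sum_{s=0}^kb_{as}t^s$ by
$$
\widehat q_a=b_{a0}+\sum_{s=1}^kb_{as}\widehat\mu_{as}.
$$

**Lemma 1.** *For every admissible population the following hold.*

*(i) The law of $X'$ is absolutely continuous with respect to that of $X^\circ$, and their total variation distance is at most $A^{-1/7}$.*

*(ii) Let $q_1,\dots,q_A$ be polynomials of degree at most $k$, bounded by 2 in absolute value on $[0,1]$, that depend on $X'$ in any measurable way. Then*
$$
E\big|\operatorname{ave}_a\{\widehat q_a-q_a(p_a)\}\big|\le A^{-1/8}.
$$

This already allows any estimator to be validated.

**Theorem 1.** *Let $J\le A^{1/20}$. For $j\le J$, let $\ell_{ja}:[0,1]\to[0,1]$ be 1-Lipschitz functions that depend on $X'$ in any measurable way. Let $q_{ja}$ be the best uniform approximation to $\ell_{ja}$ of degree at most $k$. For every admissible population,*
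$$
E\max_{j\le J}\big|\operatorname{ave}_a\widehat q_{ja}-\operatorname{ave}_a\ell_{ja}(p_a)\big|\le\frac1k .
$$

Taking $\ell_{ja}(t)=|\widehat p_{ja}(X')-t|$ gives the realized mean absolute errors of $J$ estimators, including their errors in unsampled areas. Squared error is already a polynomial, so Lemma 1 estimates it at a polynomial rate.

### 4.2 Stage Two: Certifying Coverage

Let $I_1,\dots,I_J$, with $J\le A^{1/20}$, be arbitrary measurable interval procedures. They might be area level and unit level spatial models, each at many nominal levels. Set
$$
m=\lceil\log k\rceil,\qquad \eta=\frac{5(m+1)}k,\qquad \tau=\min\Big\{1,\frac8{\alpha k}\Big\}.
$$

1. Compute the intervals $I_{ja}=I_{ja}(X')$.
2. Widen $I_{ja}$ by $\eta$ on each side. Convolve its indicator with $m+1$ uniform densities on $[-\eta/(m+1),\eta/(m+1)]$, and call the result $f_{ja}$. Let $q_{ja}$ be the best uniform approximation to $f_{ja}$ on $[0,1]$ of degree at most $k$.
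3. Accept candidate $j$ if $T_j=\operatorname{ave}_a\widehat q_{ja}\ge1-\alpha-3/k$.
4. Take the accepted candidate with the smallest average length. Widen its intervals by $2\eta$ on each side and intersect them with $[0,1]$. If no candidate is accepted, take $[0,1]$ for every area.
5. Independently for each area, replace the interval by $[0,1]$ with probability $\tau$.

Call the result $C$. Choosing among certified candidates follows the learn-then-test principle (Angelopoulos et al., 2021).

We compare $C$ with an oracle that knows every $p_a$ and picks the shortest candidate that actually covers enough areas. Its length is
$$
\Lambda(X^\circ)=\min\big\{\operatorname{len}I_j(X^\circ):\ \operatorname{cov}I_j(X^\circ)\ge1-\alpha\big\},
$$
with $\Lambda=1$ if there is no such candidate. Let $\Delta_k=(20\log k+30/\alpha)/k$.

**Theorem 2.** *Under design (P) or (F), the intervals $C$ have the following properties.*

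*(a) For every admissible population,*
$$
E\operatorname{cov}(C)\ge1-\alpha,\qquad P\{\operatorname{cov}(C)<1-\alpha\}\le2A^{-1/14}.
$$

*(b) For every admissible population,*
$$
E\operatorname{len}(C)\le E\Lambda(X^\circ)+\Delta_k.
$$

*(c) Under (F), take $B=k^5$. For every model $\Pi$ and every $j$ such that $I_j(X^\circ)$ is credible for $\Pi$,*
$$
E_\Pi\operatorname{len}(C)\le E_\Pi\operatorname{len}I_j(X^\circ)+\Delta_k .
$$

Under (P), the choice $k=\lfloor k_A\rfloor$ gives $\Delta_k=O\{(\log\log A)^2/\log A\}$. The same rate holds under (F) when $\min_hn_h\ge(\log A)^7$. More generally, if $\min_hn_h\to\infty$ and $k\to\infty$ slowly enough, then both $\Delta_k$ and the withheld fraction tend to zero.

In the setting of Section 2, part (a) protects the analyst when the unit level model is wrong. Part (b) says that calibration then does nearly as well as choosing the model and its nominal level with the true means in hand. Part (c) says that asymptotically nothing is lost when the model is right.

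Part (c) does not follow from (b). Credibility controls only the posterior mean of the coverage, and an arbitrary prior could make all areas fail together. The proof shows that, after the slight widening, such joint failures are rare. Under (F), the random choice of $l$ serves this purpose, as in the pinning argument of Montanari (2008).

## 5 LIMITS OF CALIBRATION

The rates above cannot be materially improved, even for independent areas and noninformative sampling.

**Theorem 3.** *Consider design (P) or (F). Suppose every area has $\lambda_a=\lambda$ and consists of $N$ single-person clusters with binary responses, drawn with equal probability. Let $n=\max_hn_h$ under (F) and $n=\infty$ under (P), and put*
$$
k_*=\min\{n,\lceil3\log A/\log\log A\rceil\}.
$$
*There is $c=c(\alpha,\lambda)>0$ such that the following hold for all large $A$ and then all sufficiently large even $N$.*

*(a) Every estimator of $\operatorname{ave}_a|p_a-1/2|$ has expected absolute error at least $c/k_*$ for some population.*

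*(b) There are a model $\Pi$ and two candidates such that the benchmarks in Theorem 2(b) and (c) have $\Pi$-expectation at most $\exp(-cA/k_*^2)$, while every honest procedure satisfies*
$$
E_\Pi\operatorname{len}(C)\ge\frac{c}{k_*\log(2k_*)}.
$$

All these populations are admissible with $\bar V=1/\lambda$. Under (P), or under (F) with equal $n_h\ge2$ and $B=1$, we may take $k$ of the order of $k_*$. Theorem 1 is then minimax rate optimal, and Theorem 2(b) is optimal within a factor of order $\log^2(2k_*)$.

Under (P), the cost of honesty in Theorem 2(c) lies between constant multiples of $1/\log A$ and $(\log\log A)^2/\log A$. Under (F) with bounded stratum sample sizes, it does not vanish however many areas there are. The source of this obstruction is the nonidentifiability of binomial mixtures noted by Robbins (1956).

The next result shows that large strata do not remove the need to withhold data under (F). Its proof adapts secret sharing (Shamir, 1979).

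**Theorem 4.** *Let $\alpha\le1/4$, $A\ge6$ and $\epsilon>0$. Consider design (F) with one stratum and $A$ draws. There is a model $\Pi$ on populations with binary responses, $\lambda_a=1$ and $V_a\le1$, such that:*

- *some full-sample credible intervals have expected average length at most $\epsilon$;*
- *every honest procedure has $E_\Pi\operatorname{len}(C)\ge1/72$.*

*The cluster size depends only on $\epsilon$.*

By Theorem 2(c), no such example exists for large $A$ once the number of draws is made Poisson with the same mean.

## 6 DISCUSSION

With many small areas, design-based validity and model-based precision are compatible. Any model may be used, including a unit level spatial model fitted without weights. The design is needed only to check its output, and final weights suffice for that check.

The results also bear on survey design. Making each small area a stratum with a small fixed sample guarantees a direct estimate everywhere, but it caps the number of moments that can be learned about a model's errors. Leaving the areas as unplanned domains in large strata occasionally places many clusters in one area. Those areas are what make full calibration possible.

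Several limitations remain. Coverage is averaged over areas and is not guaranteed for any particular one. The first stage is assumed to be with replacement, so systematic sampling is not covered, and area population sizes must be known. The procedure is randomized, and a logarithmic gap remains between the upper and lower bounds for interval length.

Most importantly, the constants are poor, and the bounds give no useful numerical guarantee for a survey the size of Nigeria's. Theorem 3 shows that the slow rate is intrinsic when neither the model nor the population is restricted. A practical version would use a few moments and choose the polynomials to balance bias against variance.

## A Proof of Lemma 1

All $o(1)$ terms depend only on $A$, $\bar\lambda$ and $\bar V$. Since $k\le k_A$, we have $(\log A)^k\le A^{1/40}$, and $D^k=A^{o(1)}$ for each constant $D\geq 1$.

We first prove part (i), together with the following bound. For $1\le s\le k$ and any $c_a\in[-1,1]$ that are functions of $X'$,
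$$
E\big|\operatorname{ave}_ac_a(\widehat\mu_{as}-p_a^s)\big|\le A^{-1/7}.\tag{3}
$$

**Design (P).** The area samples are independent Poisson processes. Let $P_a$ be the law of the sample from area $a$. Given $M_a=1$, the retained sample $X_a'$ and the holdout $W_a$ are independent Poisson processes with half the original intensity. The conditional law of $X_a'$ then has density
$$
R_a=e^{\lambda_a/2}2^{-K_a'}
$$
with respect to $P_a$. Its unconditional law therefore has density $g_a=1-\rho+\rho R_a$.

Since $\int R_a^2\,dP_a=e^{\lambda_a/4}$, the chi-squared divergence of this law from $P_a$ is $\rho^2(e^{\lambda_a/4}-1)$. This bounds the Kullback–Leibler divergence, which adds over areas. By Pinsker's inequality, the total variation distance between the laws of $X'$ and $X$ is at most
$$
\{A\rho^2(e^{\bar\lambda/4}-1)/2\}^{1/2}=O(A^{-1/6}).
$$
This proves (i).

Bayes' rule gives $P(M_a=1\mid X')=\rho R_a/g_a$. The Poisson law of $W_a$ gives
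$$
E\Big[\mathbf 1\{|W_a|=s\}\prod_{x\in W_a}z(x)\,\Big|\,M_a=1,X'\Big]=e^{-\lambda_a/2}\frac{(p_a/2)^s}{s!}.
$$
The same formula holds with $z^2$ and $V_a$ in place of $z$ and $p_a$. Also $E[4^{K_a'}\mid M_a=1]=e^{3\lambda_a/2}$. Substituting in (1),
$$
E[\widehat\mu_{as}\mid X']=\frac{p_a^s}{g_a},\qquad E\widehat\mu_{as}^2=\rho^{-1}e^{\lambda_a}s!\,(2V_a)^s .
$$
The bias is controlled by
$$
E|g_a^{-1}-1|=\int|1-g_a|\,dP_a\le2\rho.
$$
Given $X'$, the $\widehat\mu_{as}$ are independent across areas and the $c_a$ are constants. The left side of (3) is therefore at most
$$
2\rho+\big(\max_aE\widehat\mu_{as}^2/A\big)^{1/2}\le A^{-1/6+1/80+o(1)},
$$
which is less than $A^{-1/7}$ for large $A$.

**Design (F).** Part (i) is trivial. Condition on $l$ and $X'$. The sets $W_h$ then consist of independent draws. Put $v_a(x)=n_hz(x)\mathbf 1\{a(x)=a\}$, so that $Ev_a=p_a$ and $Ev_a^2=n_hV_a$. In particular, (2) is unbiased for $p_a^s$.

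Suppose stratum $h$ has $A_h$ areas. The sum $\sum_{a\in h}c_a\widehat\mu_{as}$ is a U-statistic with kernel $\sum_{a\in h}c_a\prod_{i=1}^sv_a(x_i)$. Given $u\ge1$ of its arguments, the kernel has conditional mean
$$
\sum_{a\in h}c_ap_a^{s-u}\prod_{i=1}^uv_a(x_i).
$$
Since $v_av_b=0$ for $a\ne b$, this has second moment at most $A_h(n_h\bar V)^u$.

Two independent random $s$-subsets of $W_h$ share exactly $u$ elements with probability at most $\binom su(s/r_h)^u$. Hoeffding's variance formula for U-statistics thus bounds the variance by
$$
A_h\sum_{u=1}^s\binom su\Big(\frac{s\,n_h\bar V}{r_h}\Big)^u\le A_h\{1+\bar V(\log A)^7\}^k\le A_hA^{7/40+o(1)}.
$$
Strata are independent, so the left side of (3) is at most $A^{-1/2+7/80+o(1)}$. This proves (3).

**Part (ii).** Bernstein's growth inequality states that a polynomial $q$ of degree at most $k$ satisfies
$$
|q(\zeta)|\le|\omega+\sqrt{\omega^2-1}|^k\sup_{[0,1]}|q|,\qquad\omega=2\zeta-1,
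$$
for complex $\zeta$, where the branch is chosen to give modulus at least one. On $|\zeta|=1$ that modulus is less than 7. Cauchy's estimate then gives $|b_{as}|\le2\cdot7^k$. Applying (3) to each power bounds the error in (ii) by $2k7^kA^{-1/7}\le A^{-1/8}$. ∎

## B Proofs of Theorems 1 and 2

We use Jackson's theorem (Cheney, 1966, Section 4.6), rescaled to $[0,1]$. The error of best uniform approximation of degree $k$ is at most $\pi/\{4(k+1)\}$ for a 1-Lipschitz function. For $f\in C^m[0,1]$ with $m\le k$, it is at most
$$
\frac{(\pi/4)^m\|f^{(m)}\|_\infty}{(k+1)k\cdots(k-m+2)}.\tag{4}
$$
The best approximation is unique and continuous in $f$, so all our polynomials are measurable functions of $X'$.

**Proof of Theorem 1.** The polynomials $q_{ja}$ are bounded by 2. By Jackson's theorem and Lemma 1, the expected maximum error is at most $\pi/\{4(k+1)\}+JA^{-1/8}$. This is at most $1/k$ for large $A$. ∎

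**Proof of Theorem 2.** Write $\delta=1/k$, and let $I_{ja}^+$ be $I_{ja}$ widened by $2\eta$ on each side. By construction,
$$
\mathbf 1_{I_{ja}}\le f_{ja}\le\mathbf 1_{I_{ja}^+}.
$$
The function $f_{ja}$ is $m$ times continuously differentiable. Each derivative can be placed on a different uniform factor, so $\|f_{ja}^{(s)}\|_\infty\le(k/5)^s$ for $s\le m$. Since $k-m+2\ge k/2$, (4) gives
$$
\sup_{[0,1]}|q_{ja}-f_{ja}|\le(\pi/10)^m\le e^{-m}\le\delta.\tag{5}
$$
Hence $Q_j=\operatorname{ave}_aq_{ja}(p_a)$ satisfies
$$
\operatorname{cov}(I_j)-\delta\le Q_j\le\operatorname{cov}(I_j^+)+\delta.\tag{6}
$$
Let $G$ be the event that $|T_j-Q_j|\le\delta$ for all $j$. Lemma 1 and Markov's inequality give
$$
P(G^c)\le kJA^{-1/8}\le A^{-1/14}.
$$

*Part (a).* The claim is trivial if $\tau=1$, so suppose $\tau<1$. On $G$, every accepted candidate has $\operatorname{cov}(I_j^+)\ge1-\alpha-5\delta$ by (6). So on $G$ the intervals from step 4 miss at most a fraction $\alpha+5\delta$ of the areas. After step 5, the conditional expected fraction missed is at most
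$$
(1-\tau)(\alpha+5\delta)\le\alpha-3\delta.
$$
Therefore $E\operatorname{cov}(C)\ge1-\alpha+3\delta-P(G^c)\ge1-\alpha$. Hoeffding's inequality for the independent replacements gives
$$
P\{\operatorname{cov}(C)<1-\alpha\}\le P(G^c)+e^{-18A\delta^2}\le2A^{-1/14}.
$$

*Part (b).* On $G$, a candidate with $\operatorname{cov}(I_j)\ge1-\alpha$ has $T_j\ge1-\alpha-2\delta$ and is accepted. Thus
$$
E\operatorname{len}(C)\le E\Lambda(X')+P(G^c)+4\eta+\tau .
$$
Since $\Lambda\in[0,1]$, replacing $X'$ by $X^\circ$ costs at most $A^{-1/7}$. For large $A$ the total remainder is at most $4\eta+\tau+3\delta\le\Delta_k$.

*Part (c).* All probabilities now include the draw of the population from $\Pi$. Fix the credible candidate and drop the index $j$ from $f$, $Q$ and $T$. We show that this candidate is rejected with probability at most $2\delta$.

Under (P), let $\mathcal G$ be generated by $X$ and the Stage One randomization. Under (F), let it be generated by $l$ and the ordered sample $X^{(l-1)}$. In both cases $X'$ and $T$ are $\mathcal G$-measurable. Define
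$$
F_a(t)=P(p_a\le t\mid\mathcal G).
$$
Let $F_a^\circ(t\mid x)$ be the posterior distribution function of $p_a$ given $X^\circ=x$, and put $\widetilde F_a(t)=F_a^\circ(t\mid X')$. We claim that, for every $a$ and $t$,
$$
E\{F_a(t)-\widetilde F_a(t)\}^2\le k^{-5}.\tag{7}
$$

Let $\xi=\mathbf 1\{p_a\le t\}$. Under (P), the randomization carries no information about the population given $X$, so $F_a(t)=F_a^\circ(t\mid X)$. By orthogonality, the left side of (7) equals
$$
E\{\xi-F_a^\circ(t\mid X')\}^2-E\{\xi-F_a^\circ(t\mid X)\}^2 .
$$
These are expectations of the same $[0,1]$-valued function under two joint laws of population and sample. By Lemma 1(i), the difference is at most $A^{-1/7}\le k^{-5}$.

Under (F), the conditional means of $\xi$ given $X^{(B)},\dots,X^{(0)}$ form a martingale. Its expected squared increments sum to at most $1/4$. Since $l$ is uniform, the left side of (7) is at most $1/(4B)\le k^{-5}$. This proves the claim.

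Credibility, absolute continuity and $f_a\ge\mathbf 1_{I_{ja}}$ imply
$$
\operatorname{ave}_a\int f_a\,d\widetilde F_a\ge1-\alpha\quad\text{almost surely.}
$$
Also $\|f_a'\|_2^2\le\|f_a'\|_\infty\|f_a'\|_1\le2k/5$. Define
$$
D=\Big|\operatorname{ave}_a\int f_a\,d(F_a-\widetilde F_a)\Big|.
$$
Integration by parts, the Cauchy–Schwarz inequality and (7) give
$$
ED\le\sqrt k\,\operatorname{ave}_aE\|F_a-\widetilde F_a\|_{L^2[0,1]}\le k^{-2}.
$$
By (5), $E[Q\mid\mathcal G]\ge1-\alpha-D-\delta$. By Jensen's inequality and Lemma 1,
$$
E\big|T-E[Q\mid\mathcal G]\big|\le E|T-Q|\le A^{-1/8}.
$$
Rejection therefore requires either $D>\delta$ or $|T-E[Q\mid\mathcal G]|>\delta$. By Markov's inequality, it has probability at most $\delta+kA^{-1/8}\le2\delta$. Consequently
$$
E_\Pi\operatorname{len}(C)\le E_\Pi\operatorname{len}I_j(X')+2\delta+4\eta+\tau .
$$
Replacing $X'$ by $X^\circ$ costs at most $A^{-1/7}\le\delta$, which proves (c). ∎

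## C Proof of Theorem 3

Write $k=k_*$. Given a distribution $G$ on $[0,1]$, generate a population as follows. Draw $t_a$ independently from $G$, and place $\lfloor Nt_a\rfloor$ ones at uniformly random positions in area $a$. Then $|p_a-t_a|\le1/N$, and $t_a=1/2$ implies $p_a=1/2$.

Hold the design fixed and let $N\to\infty$. Uniformly in $(t_a)$, the total variation distance tends to zero between the sample and an idealized sample with independent Bernoulli$(t_a)$ responses and uninformative labels. Widening intervals by $1/N$ converts coverage of $p_a$ into coverage of $t_a$. It therefore suffices to prove the lower bounds in the idealized experiment, with $p_a=t_a$. The resulting errors in coverage and length tend to zero uniformly over procedures and are absorbed by reducing $c$.

The count $K_a$ of draws in area $a$ is binomial or Poisson with mean $\lambda$, independently of the responses. Thus
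$$
P(K_a\ge s)\le\lambda^s/s!,\qquad P(K_a>s)\le e^\lambda2^{-s}.
$$
The event $\mathcal E=\{\max_aK_a\le k\}$ has probability at least $1-1/A$ for large $A$. Indeed, either $k=n$ and the event is certain, or $\lambda^k/k!=A^{-3+o(1)}$.

Given the counts, the likelihood of area $a$ is a polynomial of degree $K_a$ in $p_a$. Two choices of $G$ with the same first $k$ moments therefore give the same law of the data on $\mathcal E$.

**Part (a).** By Bernstein's theorem, the best uniform approximation of degree $k$ to $|t-1/2|$ on $[0,1]$ has error at least $c_0/k$, for an absolute constant $c_0>0$. By duality, there are distributions $G_0,G_1$ with the same first $k$ moments whose means $\nu_0,\nu_1$ of $|t-1/2|$ differ by at least $2c_0/k$ (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011, Lemma 1).

Any estimator $T$ then satisfies
$$
E_0|T-\nu_0|+E_1|T-\nu_1|\ge(1-1/A)\,2c_0/k.
$$
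Under $G_i$, the target differs from $\nu_i$ by at most $A^{-1/2}$ in mean. This proves (a).

**Part (b).** Let $\mathsf U_s$ be the Chebyshev polynomials of the second kind, and define
$$
\kappa(t)=\frac4\pi\sum_{s=0}^k\mathsf U_s(0)\,\mathsf U_s(2t-1)\sqrt{1-(2t-1)^2}.
$$
Orthogonality gives $\int_0^1q\kappa=q(1/2)$ for every polynomial $q$ of degree at most $k$. Since $\mathsf U_s(\cos\phi)\sin\phi=\sin\{(s+1)\phi\}$, we have $|\kappa|\le2(k+1)$.

Put $\gamma=\alpha/\{16(k+1)\}$ and define two distributions:

- $G_0$ has an atom of mass $1-\alpha+\gamma$ at $1/2$, and density $\alpha-\gamma$ elsewhere.
- $G_1$ has an atom of mass $1-\alpha-\gamma$ at $1/2$, and density $\alpha-\gamma+2\gamma\kappa(t)$ elsewhere.

The latter density lies in $[0,5\alpha/4]$. Both are probability distributions, and they have the same first $k$ moments. Let $\Pi$ be the model generated by $G_0$.

The first candidate reports $\{1/2\}$ for every area. By Hoeffding's inequality, it covers a fraction at least $1-\alpha$ except with probability $e^{-2A\gamma^2}$.

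The second candidate reports $\{1/2\}$ everywhere if the average posterior probability of $p_a=1/2$ is at least $1-\alpha$, and reports $[0,1]$ everywhere otherwise. It is credible. Given the sampled labels, these posterior probabilities are independent, lie in $[0,1]$, and have mean at least $1-\alpha+\gamma$. So its expected length is also at most $e^{-2A\gamma^2}$. Both statements hold for finite $N$, and for the full or the reduced sample.

Now let $C$ be honest. Choose an integer $K_0=O\{\log(2k)\}$ with $e^\lambda2^{-K_0}\le\gamma/4$. Condition on counts in $\mathcal E$ with $K_a=K\le K_0$. The data from the other areas have the same law under both priors and are independent of area $a$.

Consider a response sequence in area $a$ with $s$ ones, and let $f_0$ be its marginal probability under $G_0$. For every $t$,
$$
t^s(1-t)^{K-s}\le(K+1)\int_0^1u^s(1-u)^{K-s}\,du\le\frac{(K_0+1)f_0}{\alpha-\gamma}.
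$$
Integrate over $t\in C_a$ against the density of $G_1$, sum over sequences, and average over the other areas. Since $(5\alpha/4)/(\alpha-\gamma)\le2$, this gives
$$
P_1(p_a\in C_a,\ p_a\ne1/2\mid\text{counts})\le2(K_0+1)\,E_0[\,|C_a|\mid\text{counts}].
$$
Averaging the honesty requirement over the prior $G_1$ yields
$$
1-\alpha\le(1-\alpha-\gamma)+\frac1A+\frac\gamma4+2(K_0+1)E_0\operatorname{len}(C).
$$
For large $A$ we have $1/A\le\gamma/4$. Hence $E_0\operatorname{len}(C)\ge\gamma/\{4(K_0+1)\}$, as required. ∎

## D Proof of Theorem 4

Let $q\ge\max\{96,3/\epsilon\}$ be prime. Each area has $N$ clusters. Clusters are drawn with equal probability and observed completely.

Assign vectors $v_a,v_i\in\mathbb F_q^{A+1}$ to the areas and clusters; they are chosen below. Given a secret $\xi\in\mathbb F_q^{A+1}$ and independent uniform $r_a\in\mathbb F_q$, put
$$
u_a=\langle v_a,\xi\rangle,\qquad s_i=r_a+\langle v_i,\xi\rangle\quad\text{for cluster } i\text{ in area }a.
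$$
Read these values as integers in $\{0,\dots,q-1\}$. Cluster $i$ consists of three groups of $q-1$ people, containing $u_a$, $s_i$ and $q-1-s_i$ ones respectively, placed first within each group. Then $\lambda_a=1$, $V_a\le1$, and
$$
p_a=\frac{u_a+q-1}{3(q-1)}.
$$
Under $\Pi_1$, the secret is uniform. Under $\Pi=\Pi_0$, it is uniform subject to its last coordinate being zero.

Suppose no cluster is drawn twice, and let $i(a)$ be the first cluster drawn in area $a$. The values $s_{i(a)}$ are uniform and independent of $\xi$. The rest of the data amounts to exactly $A$ linear forms in $\xi$. Their coefficient vectors are $v_a$ for each sampled area and $v_i-v_{i(a)}$ for each later draw in that area.

Let $\mathcal E$ be the event that no cluster is repeated and that these $A$ vectors are linearly independent after deleting their last coordinate. Let $\mathcal B_a$ be the event that area $a$ is unsampled and $v_a$ lies in the span of the $A$ vectors. Both events depend only on the sampled labels.

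Suppose the $v_a$ and $v_i$ are chosen independently and uniformly. Given distinct labels, the $A$ vectors are independent and uniform. Their truncations are linearly dependent with probability at most $1/(q-1)$, and $\mathcal B_a$ has probability at most $1/q$. For large $N$, repeated clusters are rare, so we can fix vectors for which
$$
P(\mathcal E^c)+\operatorname{ave}_aP(\mathcal B_a)\le3/q .
$$

On $\mathcal E$, the $A$ linear forms are uniform under both models, so the data have the same conditional law. Under $\Pi_0$ they determine $\xi$, and hence every $p_a$. Reporting these values on $\mathcal E$, and $[0,1]$ otherwise, gives credible intervals of expected length at most $3/q\le\epsilon$.

Under $\Pi_1$, suppose that $\mathcal E$ holds, area $a$ is unsampled, and $\mathcal B_a$ fails. Then $u_a$ is uniform given the data, so $C_a$ covers $p_a$ with conditional probability at most $3|C_a|+1/q$. An area is unsampled with probability $(1-1/A)^A\ge1/3$.

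Since the two models give the same law of the data on $\mathcal E$, honesty implies
$$
\alpha\ge\frac13-\frac3q-\frac1q-3E_{\Pi_0}\operatorname{len}(C).
$$
With $\alpha\le1/4$ and $q\ge96$, this gives $E_{\Pi_0}\operatorname{len}(C)\ge1/72$. ∎
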